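\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline\Omega}
\newcommand{\iom}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\li}{L^\infty(\Omega)}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{\bf Large-data boundedness in every dimension for a critical doubly degenerate taxis system with immobile or slowly diffusing nutrient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

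\begin{abstract}
We study the doubly degenerate nutrient taxis system
\[
\left\{\begin{aligned}
&u_t=\na\cdot(uv\na u)-\chi\na\cdot(u^2v\na v)+\ell uv,\\
&v_t=D\Delta v-uv
\end{aligned}\right.
\]
with no flux through the boundary of a smooth bounded domain $\Om\subset\R^n$, where $\chi>0$, $\ell\ge0$ and $D\ge 0$. The large-data theory in the literature requires $D>0$ and $n\le3$.

For an immobile nutrient, $D=0$, we construct global bounded weak solutions for all $n\ge1$ and for initial data of any size. The nutrient mass decays at least algebraically, even if the initial colony has compact support. For smooth positive data of any size in convex domains, we also obtain global bounded classical solutions whenever $D>0$ is small in dependence on the data. In particular, for $D=1$ every sufficiently large multiple of a smooth positive initial population yields a global bounded solution, in every dimension. The proof rests on a monotone coupled functional, which shows that a Sobolev inequality with the degenerate weight $v$ persists for all times.

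\noindent\textbf{AMS (2020) Subject Classification}: 35K65; 92C17; 35B45; 35A01
\end{abstract}

\section{Introduction}
Colonies of \textit{Bacillus subtilis} on poor agar move only where both cells and nutrient are present. Kawasaki et al.\ \cite{Kaw} modeled this by a cell diffusivity proportional to the product of the cell density $u$ and the nutrient concentration $v$. Leyva, M\'alaga and Plaza \cite{LMP} added nutrient taxis, which leads to the case $\alpha=2$ of
\begin{equation}\label{0s}
\left\{\begin{aligned}
&u_t=\na\cdot(uv\na u)-\chi\na\cdot(u^\alpha v\na v)+\ell uv,\\
&v_t=D\Delta v-uv.
\end{aligned}\right.
\end{equation}
This exponent is critical in the sense that the diffusive and the tactic flux then have the same homogeneity in $u$.

For $D=1$ the existence theory for large data has advanced one dimension at a time, mostly in convex domains. Winkler \cite{W21} treated $\alpha=2$ on an interval. In the plane, Li \cite{Li} covered $\alpha\in(1,\frac32)$, Wu \cite{Wu} and Winkler \cite{W24} reached all $\alpha\in(1,2)$, and Zhang and Li \cite{ZL} settled $\alpha=2$. For $n=3$, the partial ranges in \cite{Li,DHW,TY} were recently followed by Le's proof of boundedness for $\alpha=2$ \cite{Le3}. For $n\in\{4,5\}$ bounded solutions have been found when $1\le\alpha<\frac52-\frac n4$ \cite{Le5}. Locally bounded weak solutions are unique in every dimension \cite{W26}.

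These existence proofs use dissipation terms that come from nutrient diffusion and disappear when $D=0$. The model with $D=0$ is a common setting for the study of colony fronts, which have been analyzed in the taxis-free case in \cite{SMGA,MST,MS}. With taxis, we know of no result on its global solvability in any dimension. The closest works appear to be \cite{FT,CPZ}, on an immobile attractant with linear cell diffusion, and \cite{ZSU}, where weak solutions of a different doubly degenerate haptotaxis model were constructed and their boundedness was left open.

We therefore ask whether the critical model can keep $u$ bounded without the help of nutrient diffusion, and whether the answer depends on the dimension. We consider
\begin{equation}\label{s}
\left\{\begin{aligned}
&u_t=\na\cdot(uv\na u)-\chi\na\cdot(u^2v\na v)+\ell uv,&&x\in\Om,\ t>0,\\
&v_t=D\Delta v-uv,&&x\in\Om,\ t>0,\\
&(uv\na u-\chi u^2v\na v)\cdot\nu=D\na v\cdot\nu=0,&&x\in\p\Om,\ t>0,\\
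&u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&&x\in\Om.
\end{aligned}\right.
\end{equation}
Throughout, $n\ge1$, the bounded domain $\Om\subset\R^n$ with smooth boundary, and $\chi>0$ are fixed. We assume that $0\le u_0\in\li$ and $v_0\in W^{1,\infty}(\Om)$, and that for some $K\ge1$,
\begin{equation}\label{K}
0\le\ell\le K,\qquad \|u_0\|_{\li}+\|v_0\|_{W^{1,\infty}(\Om)}\le K,\qquad \iom u_0\ge\frac1K,\qquad v_0\ge\frac1K .
\end{equation}
We call the data \emph{regular} if in addition
\begin{equation}\label{reg}
u_0,v_0\in C^3(\bom),\qquad u_0>0\ \text{in }\bom,\qquad \p_\nu(u_0e^{-\chi v_0})=D\,\p_\nu v_0=0\ \text{on }\p\Om.
\end{equation}

\begin{Definition}\label{de}
Let $D=0$. A pair $(u,v)$ of nonnegative functions in $L^\infty_{loc}(\bom\times[0,\infty))\cap L^2_{loc}([0,\infty);W^{1,2}(\Om))$ is a global weak solution of \eqref{s} if $v(\cdot,t)=v_0\exp(-\int_0^tu)$ for all $t>0$ and
\[
-\int_0^\infty\!\!\iom u\varphi_t-\iom u_0\varphi(\cdot,0)
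=-\int_0^\infty\!\!\iom(uv\na u-\chi u^2v\na v)\cdot\na\varphi+\ell\int_0^\infty\!\!\iom uv\varphi
\]
for all $\varphi\in C_0^\infty(\bom\times[0,\infty))$.
\end{Definition}
For such a solution $u_t\in L^2_{loc}([0,\infty);(W^{1,2}(\Om))^*)$, so we may take $u\in C^0([0,\infty);L^2(\Om))$. Our first theorem answers the question above. It needs neither convexity nor any smallness condition.

\begin{Theorem}\label{th1}
Let $n\ge1$ and $D=0$. For each $K\ge1$ there are $C(K)>0$ and $\gamma(K)>0$ such that whenever \eqref{K} holds, the problem \eqref{s} has a global weak solution with
\begin{equation}\label{th1r}
\|u(\cdot,t)\|_{\li}\le C(K)\quad\text{and}\quad\iom v(\cdot,t)\le C(K)(1+t)^{-\gamma(K)}\qquad\text{for all }t>0.
\end{equation}
Moreover, there is $u_\infty\in\li$ such that $u(\cdot,t)\stackrel*\rightharpoonup u_\infty$ in $\li$ as $t\to\infty$. For regular data there is a classical solution with these properties.
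\end{Theorem}

The underlying estimate tolerates a small amount of nutrient diffusion.

\begin{Theorem}\label{th2}
Let $n\ge1$ and let $\Om$ be convex. For each $K\ge1$ there are $D_0(K)>0$ and $C(K)>0$ with the following property. If $0<D\le D_0(K)$, and if the data are regular and satisfy \eqref{K} and $u_0\ge\frac1K$, then \eqref{s} has a global classical solution, and
\[
\frac1{C(K)}\le u\le C(K)\quad\text{and}\quad 0<v\le Ke^{-t/C(K)}\qquad\text{in }\bom\times[0,\infty).
\]
\end{Theorem}

If $(u,v)$ solves \eqref{s} with parameters $(D,\ell)$ and $\lambda>0$, then
\begin{equation}\label{scal}
\big(\lambda u(x,\lambda t),\,v(x,\lambda t)\big)\quad\text{solves \eqref{s} with parameters }(\lambda D,\lambda\ell)\text{ and data }(\lambda u_0,v_0).
\end{equation}
Applying Theorem \ref{th2} with parameters $(\frac1\lambda,\frac\ell\lambda)$ thus gives a statement on the usual model.

\begin{Corollary}\label{cor}
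Let $n\ge1$, $D=1$ and $\ell\ge0$, let $\Om$ be convex, and let $(u_0,v_0)$ be regular. Then there are $\lambda_0>0$ and $C>0$ such that for every $\lambda\ge\lambda_0$, the problem \eqref{s} with data $(\lambda u_0,v_0)$ has a global classical solution with $u\le C\lambda$.
\end{Corollary}

\begin{Remark}
Theorem \ref{th2} and Corollary \ref{cor} reach the critical exponent for $n\ge4$ with $\chi$, $u_0$ and $v_0$ all large and with no symmetry. They do not settle the case of arbitrary $D>0$ and arbitrary data for $n\ge4$, because $D_0$ depends on $K$ and $u_0$ must be positive.
\end{Remark}

Our argument has a parallel in the method of Wu \cite{Wu}. There, integrals $\iom u^\beta v$ are estimated by applying the Sobolev embedding to a power of $u$ times $\sqrt v$. The cost of differentiating the weight is paid by the functional $\iom|\na v|^4/v^3$ from \cite{W22}. That functional is coupled to a low-order entropy of $u$, chosen so that its dissipation absorbs the terms containing $\na u$.

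Our functional has a similar coupling, built around an arbitrary test function. Let $w=ue^{-\chi v}$. This substitution is standard in haptotaxis \cite{FT,CPZ} and also underlies the entropy in \cite{Le3}. With $h=\sqrt{w^2+\e^2}$ and a large constant $\Lambda$, consider
\begin{equation}\label{0F}
\mathcal F(t)=\iom ve^{2\chi v}|\na\phi|^2+\Lambda\iom e^{\chi v}\arsinh\Big(\frac w\e\Big)\phi^2,\qquad\text{where }\phi_t=\Lambda h\phi.
\end{equation}
Since $\phi$ evolves like a negative power of $v$, the first summand acts as a singularly weighted integral of $|\na v|^2$. The second is a localized form of the logarithmic entropy used in \cite{W21,ZL}. For $D=0$ the functional $\mathcal F$ is nondecreasing in every dimension. A test function given at time $t$ can therefore be carried back to time $0$, where the weight is nondegenerate, and this yields a weighted Sobolev inequality at time $t$ (Lemma \ref{lesob}). The idea of transporting a Sobolev-type inequality along a flow by evolving the test function backward is borrowed from Perelman \cite{Per}.

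This inequality first shows that the set where $u$ nearly vanishes shrinks, so that the nutrient decays (Lemma \ref{ledec}). It cannot be applied directly to truncations of $w$, because its lower-order term carries no factor $v$. We apply it instead to their time increments, which we estimate in the manner of Alt and Luckhaus \cite{AL} (Lemma \ref{leinc}). The increments control the truncations because $v$ decays quickly wherever $u$ is large (Lemma \ref{lehardy}). A De Giorgi iteration then bounds $u$ (Lemma \ref{lemain}).

\section{Preliminaries}
From now on $K$ is fixed and \eqref{K} is assumed. Unless stated otherwise, $C$ and $c_i$ denote positive constants that depend only on $K$, $\chi$ and $\Om$. A \emph{classical solution} on a time interval $J\ni0$ is a pair of positive functions in $C^{2,1}(\bom\times J)$ that solves \eqref{s}. For such a pair we write
\[
\rho:=e^{\chi v},\qquad w:=\frac u\rho,\qquad a:=\rho^2v,\qquad E:=e^{\chi K}.
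\]
Then $uv\na u-\chi u^2v\na v=aw\na w$ and $u_t=\rho w_t+\chi uv_t$. Hence $\p_\nu w=0$ on $\p\Om$, and
\begin{align}
u_t&=\na\cdot(aw\na w)+\ell uv,\label{equ}\\
\rho w_t&=\na\cdot(aw\na w)+\rho w\big\{v(\ell+\chi u)-\chi D\Delta v\big\}.\label{eqw}
\end{align}
The maximum principle and an integration of both equations in \eqref{s} give
\begin{equation}\label{basic}
v\le K,\qquad1\le\rho\le E,\qquad v\le a\le E^2v,\qquad\iom u(\cdot,t)+\int_0^t\!\!\iom uv\le C.
\end{equation}

We begin with a gradient bound that does not depend on $D$.

\begin{Lemma}\label{legrad}
Let $D\ge0$, and let $\Om$ be convex if $D>0$. For each $R\ge1$ there is $C(R)>0$, independent of $D$ and $T$, such that any classical solution on $[0,T)$ with
\[
\frac1R\le w\le R\qquad\text{and}\qquad t\,|D\Delta v|\le1\qquad\text{in }\Om\times(0,T)
\]
satisfies
\[
\|\na u(\cdot,t)\|_{\li}+\|\na v(\cdot,t)\|_{\li}\le C(R)\,t^{-\frac12}e^{C(R)t}\qquad\text{for all }t\in(0,T).
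\]
\end{Lemma}
\begin{proof}
In this proof constants may also depend on $R$. We use the following local estimate. Let $x_0\in\bom$, $r\in(0,1]$ and $Q=(\Om\cap B_r(x_0))\times(-r^2,0)$. Suppose that $\omega\in C^{2,1}(\overline Q)$ solves
\begin{equation}\label{loc}
\omega_s=\na\cdot(A\omega\na\omega)+P\cdot\na\omega+F\quad\text{in }Q,\qquad\p_\nu\omega=0\quad\text{on }\p\Om\cap B_r(x_0),
\end{equation}
where $\frac1{R'}\le\omega,A\le R'$ and $r|\na A|+r^2|A_s|+r|P|+r^2|F|\le R'$. Then
\begin{equation}\label{loc2}
|\na\omega(x_0,0)|\le\frac{C(R',\Om)}r.
\end{equation}
To see this, rescale to $r=1$, which only flattens the boundary. The De Giorgi--Nash estimate bounds a H\"older norm of $\omega$ in a smaller cylinder. There $W=\omega^2$ solves
\[
W_s=A\omega\Delta W+(\omega\na A+P)\cdot\na W+2\omega F,
\]
a linear equation with H\"older continuous leading coefficient and bounded lower-order data. The local $W^{2,1}_p$ estimate with $p>n+2$ gives \eqref{loc2}. Both linear estimates hold up to a Neumann boundary \cite[Chapters VI and VII]{Lieb}.

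Let $M:=ER$, so that $u\le M$ and $v\ge\underline v(t):=K^{-1}e^{-Mt}$. Put $L(t):=\sup_{s\le t}\|\na\ln v(\cdot,s)\|_{\li}$. Given $x_0\in\bom$ and $t_0\in(0,T)$, define
\[
v_*:=v(x_0,t_0),\qquad\frac1r:=L(t_0)+\frac{2(1+t_0^{-1/2})}{\underline v(t_0)},\qquad\tau:=\frac{r^2}{v_*}\le\frac14\,\underline v(t_0)\min\{1,t_0\}.
\]
In $\Om\times(t_0-\tau,t_0)$ we have $r|\na\ln v|\le1$ and
\[
\tau|(\ln v)_t|\le\tau\Big(M+\frac2{t_0\underline v(t_0)}\Big)\le M+1.
\]
In particular, $v/v_*$ is bounded above and below in $(\Om\cap B_r(x_0))\times(t_0-\tau,t_0)$. By \eqref{eqw}, in the time variable $s=v_*(t-t_0)$ the function $w$ solves \eqref{loc} with
\[
A=\frac{\rho v}{v_*},\qquad P=\chi Aw\na v,\qquad F=\frac{w(\ell v-\chi v_t)}{v_*},
\]
and the required bounds hold with some $R'$ depending only on $R,K,\chi$ and $\Om$. Since $\na u=\rho\na w+\chi uv\na\ln v$, \eqref{loc2} yields
\begin{equation}\label{g1}
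\|\na u(\cdot,t)\|_{\li}\le CL(t)+C(1+t^{-\frac12})e^{Mt}.
\end{equation}
On the other hand,
\begin{equation}\label{g2}
L(t)\le L(0)+\int_0^t\|\na u(\cdot,s)\|_{\li}\,ds.
\end{equation}
For $D=0$ this follows from $(\ln v)_t=-u$. For $D>0$ the function $y=|\na\ln v|^2$ satisfies
\[
y_t\le D\Delta y+2D\na\ln v\cdot\na y+2|\na u|\sqrt y,
\]
and $\p_\nu y\le0$ by convexity \cite{Lions}, so \eqref{g2} follows by comparison. We conclude from \eqref{g1}, \eqref{g2} and Gronwall's lemma.
\end{proof}

\begin{Lemma}\label{lelocal}
Let $D\ge0$ and let the data be regular. Then there are $T_{\max}\in(0,\infty]$ and a classical solution on $[0,T_{\max})$ such that $u$ is unbounded if $T_{\max}<\infty$.
\end{Lemma}
\begin{proof}
For $D=1$ this is \cite[Lemma 2.1]{ZL}, which holds for all $n$. Smoothness up to $t=0$ follows from \eqref{reg} and Schauder theory \cite{LSU}. The scaling \eqref{scal} then covers every $D>0$.

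Let $D=0$ and $\zeta(s):=\int_1^s\sigma^{-1}e^{-\chi\sigma}d\sigma$. The function $\zeta$ is increasing with $\zeta(0+)=-\infty$, and the second equation in \eqref{s} is equivalent to
\begin{equation}\label{zeta}
\zeta(v(\cdot,t))=\zeta(v_0)-\int_0^tw(\cdot,s)\,ds.
\end{equation}
Equation \eqref{eqw} takes the form
\begin{equation}\label{nondiv}
w_t=\rho vw\Delta w+f,\qquad f:=\rho v|\na w|^2+(1+2\chi v)\rho w\na v\cdot\na w+vw(\ell+\chi\rho w).
\end{equation}
Fix $\theta\in(0,1)$ and let $w_0:=u_0e^{-\chi v_0}$. We use only that $w_0,v_0\in C^{2+\theta}(\bom)$ are positive with $\p_\nu w_0=0$. Let $X$ consist of all $\bar w$ in the closed unit ball around $w_0$ in $C^{1+\theta,\frac{1+\theta}2}(\bom\times[0,T])$ with $\bar w(\cdot,0)=w_0$ and $\bar w\ge\frac12\min w_0$. For $\bar w\in X$, compute $v$ from \eqref{zeta}, evaluate $\rho vw$ and $f$ at $\bar w$, and solve the resulting linear Neumann problem \eqref{nondiv} with initial value $w_0$. By the Schauder estimates, the solution is bounded in $C^{2+\theta,1+\frac\theta2}$, uniformly for $\bar w\in X$ and $T\le1$. For small $T$ this defines a continuous compact map of $X$ into itself. A fixed point is a classical solution, and we extend it to a maximal interval.

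Suppose that $T_{\max}<\infty$ and that $u$ is bounded. By \eqref{eqw} and comparison, $w\ge\min w_0$. Lemma \ref{legrad} then bounds $\na u$ and $\na v$, and hence $f$, up to $T_{\max}$. The H\"older and $W^{2,1}_p$ estimates bound $\na w$ in $C^{\theta,\frac\theta2}$, and \eqref{zeta} does the same for $\na v$. By the Schauder estimates and \eqref{zeta}, $w$ and $v$ stay bounded in $C^{2+\theta}(\bom)$. They are also bounded away from zero, so the solution extends beyond $T_{\max}$, a contradiction.
\end{proof}

\section{Uniform boundedness of $u$ in arbitrary dimension}
In this section $(u,v)$ is a classical solution on a compact interval $[0,T]$. We treat nutrient diffusion as a perturbation, and set
\[
b(t):=\Big\|\frac{D\Delta v}v(\cdot,t)\Big\|_{\li},\qquad B(t):=\int_0^tb(s)\,ds.
\]
Thus
\begin{equation}\label{vt}
|(\ln v)_t+u|\le b\qquad\text{and}\qquad\rho_t\le\chi Kb\rho.
\end{equation}
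Throughout the section we assume that
\begin{equation}\label{small}
B(T)\le\eta:=\frac1{100(1+\chi K)},
\end{equation}
which is automatic when $D=0$. No constant below depends on $T$, on $D$ or on $\min u_0$.

\subsection{A weighted Sobolev inequality along the flow}
Let
\[
\Lambda:=(1+2\chi K)E\qquad\text{and}\qquad q:=\frac{2(n+2)}n,
\]
so that $W^{1,2}(\Om)\hookrightarrow L^q(\Om)$. The following lemma is the core of the paper.

\begin{Lemma}\label{lesob}
There is $C_*>0$ such that for all $t\in[0,T]$ and $\psi\in W^{1,\infty}(\Om)$,
\begin{equation}\label{sob}
\|v^\Lambda\psi\|_{L^q(\Om)}^2+\iom\psi^2\le C_*\iom v|\na\psi|^2+C_*\iom\ln\big(1+(1+t)w\big)\,\psi^2,
\end{equation}
where $v$ and $w$ are evaluated at time $t$.
\end{Lemma}
\begin{proof}
We prove \eqref{sob} at a fixed time $t_1$. Let $\e:=\frac1{1+t_1}$, and on $\bom\times[0,t_1]$ define
\[
h:=\sqrt{w^2+\e^2},\qquad H:=\arsinh\frac w\e,\qquad\phi(x,t):=\psi(x)\exp\Big(-\Lambda\int_t^{t_1}h(x,s)\,ds\Big).
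\]
Then $\phi_t=\Lambda h\phi$ and $\phi(\cdot,t_1)=\psi$. Since $\frac s{\sqrt{1+s^2}}\le\arsinh s\le2\ln(1+s)$ for $s\ge0$, we have
\begin{equation}\label{hH}
w\na w=h\na h,\qquad H_t=\frac{w_t}h,\qquad\frac wh\le H\le2\ln\Big(1+\frac w\e\Big).
\end{equation}
The functional \eqref{0F} is $\mathcal F=I+\Lambda J$, where $I:=\iom a|\na\phi|^2$ and $J:=\iom\rho H\phi^2$.

\smallskip\noindent\textbf{Step 1: Monotonicity.} By \eqref{vt} and $u\le Eh$,
\[
a_t=(1+2\chi v)\,a\,(\ln v)_t\ge-\Lambda(b+h)a.
\]
Therefore
\begin{equation}\label{I}
I'=\iom(a_t+2\Lambda ha)|\na\phi|^2+\Lambda\iom a\na\phi^2\cdot\na h\ge-\Lambda bI+\Lambda\iom a\na\phi^2\cdot\na h.
\end{equation}
Testing \eqref{equ} by $\phi^2/h$ and using \eqref{hH}, we find
\begin{equation}\label{test}
\iom\frac{u_t}h\phi^2=-\iom a\na\phi^2\cdot\na h+\iom a\frac{|\na h|^2}h\phi^2+\ell\iom\frac{uv}h\phi^2\ge-\iom a\na\phi^2\cdot\na h.
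\end{equation}
By \eqref{vt} and \eqref{hH},
\[
\frac{u_t}h=\rho H_t+\rho_t\frac wh\le\rho H_t+\chi Kb\rho H.
\]
So \eqref{I} and \eqref{test} give
\begin{equation}\label{I2}
I'\ge-\Lambda bI-\Lambda\chi KbJ-\Lambda\iom\rho H_t\phi^2.
\end{equation}
Next, since $2\Lambda-\chi KE\ge1$,
\[
(\rho\phi^2)_t=(\chi v_t+2\Lambda h)\rho\phi^2\ge(h-\chi Kb)\rho\phi^2.
\]
As $H\ge0$ and $\rho\ge1$, this implies
\begin{equation}\label{J}
J'\ge\iom\rho H_t\phi^2-\chi KbJ+\iom hH\phi^2.
\end{equation}
When we add $\Lambda$ times \eqref{J} to \eqref{I2}, the terms containing $H_t$ cancel. Because $\Lambda\ge\max\{1,2\chi K\}$, we obtain
\[
\mathcal F'\ge-\Lambda b\mathcal F+\iom hH\phi^2.
\]
Since $B\le1$, an integration yields
\begin{equation}\label{mono}
\mathcal F(0)+\int_0^{t_1}\!\!\iom hH\phi^2\le e^\Lambda\mathcal F(t_1).
\end{equation}
By \eqref{basic} and \eqref{hH}, $\mathcal F(t_1)$ is at most a constant multiple of the sum of the two integrals on the right of \eqref{sob}. It remains to bound the left side of \eqref{sob} by a multiple of the left side of \eqref{mono}.

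\smallskip\noindent\textbf{Step 2: The initial time.} Let $\phi_0:=\phi(\cdot,0)$, with mean value $\overline{\phi_0}$. At $t=0$ we have $a\ge\frac1K$ and $\rho H\ge\frac{u_0}h\ge\frac{u_0}{2K}$. Moreover, by \eqref{K},
\[
\frac1K\,\overline{\phi_0}^{\,2}\le\iom u_0\,\overline{\phi_0}^{\,2}\le2\iom u_0\phi_0^2+2K\iom(\phi_0-\overline{\phi_0})^2.
\]
The Poincar\'e and Sobolev inequalities thus show that
\begin{equation}\label{init}
\|\phi_0\|_{L^q(\Om)}^2+\iom\phi_0^2\le C\mathcal F(0).
\end{equation}

\smallskip\noindent\textbf{Step 3: Comparison of $\psi$ with $\phi_0$.} From $h\le u+\e$, $\e t_1\le1$ and \eqref{vt},
\[
\int_0^{t_1}h\,dt\le\ln\frac{v_0}{v(\cdot,t_1)}+2.
\]
Hence
\begin{equation}\label{cmp1}
v^\Lambda(\cdot,t_1)|\psi|\le(e^2K)^\Lambda|\phi_0|.
\end{equation}
Also $h\le\e+w\le\e+hH$ by \eqref{hH}, so that $(\phi^2)_t\le2\Lambda\e\phi^2+2\Lambda hH\phi^2$. Gronwall's lemma at each point of $\Om$ gives
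\begin{equation}\label{cmp2}
\psi^2\le e^{2\Lambda}\Big(\phi_0^2+2\Lambda\int_0^{t_1}hH\phi^2\,dt\Big).
\end{equation}
Combining \eqref{mono}--\eqref{cmp2} proves \eqref{sob}.
\end{proof}

\subsection{Decay of the nutrient}
If $(1+t)w$ is small on the support of $\psi$, the last term in \eqref{sob} can be absorbed. The result is a Poincar\'e inequality on the almost unpopulated region, and it forces that region to shrink.

\begin{Lemma}\label{ledec}
There are $\gamma>0$ and $C>0$ such that $\iom v(\cdot,t)\le C(1+t)^{-\gamma}$ for all $t\in[0,T]$.
\end{Lemma}
\begin{proof}
Let $c_1:=\frac1{2C_*}$ and
\[
\lambda(t):=\frac{c_1}{1+t}e^{-\chi KB(t)},\qquad\omega:=\frac w\lambda,\qquad\psi:=(1-\omega)_+.
\]
By \eqref{small}, $\frac{c_1}2\le(1+t)\lambda\le c_1$. Where $\psi>0$ we have $\ln(1+(1+t)w)\le c_1$, so \eqref{sob} implies
\begin{equation}\label{poin}
\iom\psi^2\le2C_*\iom v|\na\psi|^2.
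\end{equation}
Since $-\lambda'/\lambda\ge\chi Kb\ge\chi D\Delta v$, equation \eqref{eqw} gives $\rho\omega_t\ge\lambda\na\cdot(a\omega\na\omega)$.

Define $G(s):=s\ln s-s+1$ for $0<s\le1$ and $G(s):=0$ for $s>1$. Then $G'(s)=\min\{\ln s,0\}$ and $0\le G(s)\le(1-s)_+^2$. For $y(t):=\iom\rho G(\omega)$, using \eqref{vt}, \eqref{poin} and $y\le E\iom\psi^2$, we obtain
\[
y'\le\chi Kby+\lambda\iom G'(\omega)\na\cdot(a\omega\na\omega)=\chi Kby-\lambda\iom a|\na\psi|^2\le\Big(\chi Kb-\frac{c_2}{1+t}\Big)y.
\]
As $y(0)\le E|\Om|$, it follows that
\[
\big|\{w(\cdot,t)\le\tfrac12\lambda(t)\}\big|\le\frac{y(t)}{G(\frac12)}\le C(1+t)^{-c_2}.
\]
Outside this set $u\ge\frac\lambda2$. Therefore
\[
\frac d{dt}\iom v=-\iom uv\le-\frac{c_1}{4(1+t)}\iom v+C(1+t)^{-1-c_2},
\]
and the claim follows for any $\gamma\in(0,\min\{\frac{c_1}4,c_2\})$.
\end{proof}

This decay compensates for the logarithm of $t$ in \eqref{sob}. For the rest of the section let
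\[
N:=\max_{\bom\times[0,T]}w.
\]

\begin{Lemma}\label{lefk}
If $t\in[0,T]$ and $\psi\in W^{1,\infty}(\Om)$ vanishes outside a set of measure at most $m$, then
\[
\iom v^{2\Lambda+1}\psi^2\le Cm^{\frac1{n+2}}\ln(2+N)\Big\{\iom v|\na\psi|^2+\iom\psi^2\Big\}.
\]
\end{Lemma}
\begin{proof}
By Lemma \ref{ledec} and $v\le K$,
\[
\int_{\{\psi\ne0\}}v^{\frac{n+2}2}\le C\min\{m,(1+t)^{-\gamma}\}\le Cm^{\frac12}(1+t)^{-\frac\gamma2}.
\]
Since $\frac2{n+2}+\frac2q=1$, H\"older's inequality gives
\[
\iom v^{2\Lambda+1}\psi^2\le Cm^{\frac1{n+2}}(1+t)^{-\frac\gamma{n+2}}\|v^\Lambda\psi\|_{L^q(\Om)}^2.
\]
Now apply \eqref{sob}, and note that $\ln(1+(1+t)w)\le\ln(1+t)+\ln(1+N)$.
\end{proof}

\subsection{Uniform $L^\infty$ bounds on $u$}
In the next two lemmas we suppose that $N\ge2K$. For $k\in[\frac12,\frac34]$ put
\[
y_k:=\frac wN-k-2\chi KB(t),\qquad z_k:=(y_k)_+.
\]
Then $0\le z_k\le1$, and $\frac N2\le w\le N$ wherever $z_k>0$. Since $z_k(\cdot,0)=0$, we extend $z_k$ by zero to $t<0$. We measure the level sets by
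\[
Z_k:=N\int_0^T\!\!\int_{\{z_k(\cdot,t)>0\}}v\qquad\text{and}\qquad m_k:=\sup_{t\in[0,T]}\big|\{z_k(\cdot,t)>0\}\big|.
\]
Both are nonincreasing in $k$, and \eqref{basic} shows that
\begin{equation}\label{start}
Z_k\le C\qquad\text{and}\qquad m_k\le\frac CN.
\end{equation}
For $\tau\in(0,\frac1N]$ we also define the increments
\[
\psi_{k,\tau}(x,t):=\big(z_k(x,t)-z_k(x,t-\tau)\big)_+.
\]
The point of the next lemma is that the last integral in \eqref{inc} has no weight.

\begin{Lemma}\label{leinc}
For all $k\in[\frac12,\frac34]$ and $\tau\in(0,\frac1N]$,
\begin{align}
\sup_{t\in[0,T]}\iom z_k^2+N\int_0^T\!\!\iom v|\na z_k|^2&\le CZ_k,\label{en}\\
N\int_0^T\!\!\iom v|\na\psi_{k,\tau}|^2+N\int_0^T\!\!\iom\psi_{k,\tau}^2&\le CZ_k.\label{inc}
\end{align}
\end{Lemma}
\begin{proof}
We drop the indices. Divide \eqref{eqw} by $N$ and use $w\le N$, $\ell\le N$ and $|D\Delta v|\le Kb$. With $c_1:=E(1+\chi E)$ this gives
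\begin{equation}\label{sub}
\rho y_t+\chi Kb\rho\le\na\cdot(aw\na y)+c_1Nv.
\end{equation}
By \eqref{vt} and $0\le z\le1$ we have $\rho_tz\le\chi Kb\rho$. Testing \eqref{sub} by $z$ thus yields
\[
\frac12\frac d{dt}\iom\rho z^2+\iom aw|\na z|^2\le c_1N\iom vz.
\]
Since $aw\ge\frac N2v$ on $\{z>0\}$, this proves \eqref{en}. In particular, the function
\[
g(t):=N\iom v|\na z|^2+N\int_{\{z(\cdot,t)>0\}}v\quad\text{for }t\in[0,T],\qquad g(t):=0\quad\text{for }t<0,
\]
satisfies $\int_0^Tg\le CZ$.

By \eqref{vt} and $u\le EN$,
\begin{equation}\label{harn}
v(x,s)\le e^{E+1}v(x,t)\qquad\text{whenever }s,t\in[0,T]\text{ and }|t-s|\le\tfrac1N.
\end{equation}
As $|\na\psi(\cdot,t)|\le|\na z(\cdot,t)|+|\na z(\cdot,t-\tau)|$, it follows that
\begin{equation}\label{inc1}
N\iom v(\cdot,t)|\na\psi(\cdot,t)|^2\le C\big(g(t)+g(t-\tau)\big).
\end{equation}

Next let $0\le\varphi\in W^{1,\infty}(\Om)$. We test \eqref{sub} by $\varphi\min\{\frac z\sigma,1\}$, discard the nonpositive term in which the gradient falls on the minimum, and let $\sigma\searrow0$. Using $\rho_tz\le\chi Kb\rho$ again, we obtain for a.e.\ $s\in(0,T)$
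\begin{equation}\label{weaksub}
\frac d{ds}\iom\rho z\varphi\le-\iom aw\na z\cdot\na\varphi+c_1N\int_{\{z(\cdot,s)>0\}}v\varphi.
\end{equation}
Fix $t\in(0,T]$, choose $\varphi:=\psi(\cdot,t)\le1$, and integrate \eqref{weaksub} over $(t',t)$, where $t':=\max\{t-\tau,0\}$. We have $z(t')=z(t-\tau)$ and $\rho(t')-\rho(t)\le\rho(t')-1\le\chi Ev(t')$. So the left side becomes
\[
\iom\rho(t)\varphi^2-\iom\big(\rho(t')-\rho(t)\big)z(t')\varphi\ \ge\ \iom\varphi^2-\frac{\chi E}Ng(t-\tau).
\]
By $aw\le E^2Nv$, Young's inequality and \eqref{harn}, the right side is at most
\[
C\int_{t-\tau}^tg(s)\,ds+CN\tau\iom v(\cdot,t)|\na\varphi|^2.
\]
In view of \eqref{inc1} and $N\tau\le1$, we arrive at
\begin{equation}\label{inc2}
N\iom\psi^2(\cdot,t)\le CN\int_{t-\tau}^tg(s)\,ds+C\big(g(t)+g(t-\tau)\big).
\end{equation}
Integrating \eqref{inc1} and \eqref{inc2} over $t\in(0,T)$ gives \eqref{inc}.
\end{proof}

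We now pass from the increments back to $z_k$.

\begin{Lemma}\label{lehardy}
Let $\delta:=\frac1{3(n+2)(2\Lambda+1)}$. Then for all $k\in[\frac12,\frac34]$,
\begin{equation}\label{gain}
N\int_0^T\!\!\iom vz_k^2\le CN^{-\delta}m_k^\delta Z_k.
\end{equation}
\end{Lemma}
\begin{proof}
We drop the index $k$. We first claim that at each fixed $x\in\Om$,
\begin{equation}\label{hardy}
\int_0^Tvz^2\,dt\le90N\int_0^{\frac1N}\!\!\int_0^Tv\psi_\tau^2\,dt\,d\tau.
\end{equation}
Let $S:=\{t\in[0,T]:z(x,t)>0\}$. Since $u\ge\frac N2$ on $S$, \eqref{vt} and \eqref{small} show that
\[
v(t)\le e^\eta v(s)\exp\Big(-\frac N2\,|S\cap(s,t)|\Big)\qquad\text{for }0\le s\le t\le T.
\]
The substitution $\xi=N|S\cap(s,t)|$ and the bound $\eta\le\frac1{100}$ then give
\begin{equation}\label{45}
N\int_{S\cap(s,s+\frac1N)}v(t)\,dt\le e^\eta v(s)\int_0^1e^{-\xi/2}\,d\xi\le\frac45\,v(s).
\end{equation}
From $z(t)\le z(t-\tau)+\psi_\tau(t)$ we have
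\[
z^2(t)\le\tfrac98z^2(t-\tau)+9\psi_\tau^2(t).
\]
Multiply this by $Nv(t)$ and integrate over $t\in S$ and $\tau\in(0,\frac1N)$. By Fubini's theorem and \eqref{45},
\[
\int_0^Tvz^2\,dt\le\frac9{10}\int_0^Tvz^2\,ds+9N\int_0^{\frac1N}\!\!\int_0^Tv\psi_\tau^2\,dt\,d\tau,
\]
which is \eqref{hardy}.

The function $\psi_\tau(\cdot,t)$ vanishes outside $\{z(\cdot,t)>0\}$. Lemma \ref{lefk} and \eqref{inc} therefore yield
\[
N\int_0^T\!\!\iom v^{2\Lambda+1}\psi_\tau^2\le Cm^{\frac1{n+2}}\ln(2+N)\,Z\le C\Big(\frac mN\Big)^{\frac1{3(n+2)}}Z,
\]
where the last step uses $m\le\frac CN$ from \eqref{start}. By H\"older's inequality and \eqref{inc} once more,
\[
N\int_0^T\!\!\iom v\psi_\tau^2\le\Big(N\int_0^T\!\!\iom v^{2\Lambda+1}\psi_\tau^2\Big)^{\frac1{2\Lambda+1}}\Big(N\int_0^T\!\!\iom\psi_\tau^2\Big)^{\frac{2\Lambda}{2\Lambda+1}}\le C\Big(\frac mN\Big)^\delta Z
\]
for every $\tau\in(0,\frac1N]$. Integrating \eqref{hardy} over $\Om$ now proves \eqref{gain}.
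\end{proof}

\begin{Lemma}\label{lemain}
There is $N_*\ge2K$, depending only on $K$, $\chi$ and $\Om$, such that every classical solution on $[0,T]$ satisfying \eqref{K} and \eqref{small} obeys $w\le N_*$, and hence $u\le EN_*$.
\end{Lemma}
\begin{proof}
We may assume that $N\ge2K$. Let $\frac12\le k<k'\le\frac34$, $\bar k:=\frac{k+k'}2$ and $d:=\frac{k'-k}2$. We have $z_k>d$ on $\{z_{\bar k}>0\}$ and $z_{\bar k}>d$ on $\{z_{k'}>0\}$. By \eqref{en} and \eqref{gain},
\[
m_{\bar k}\le Cd^{-2}Z_k\qquad\text{and}\qquad Z_{k'}\le Cd^{-2}N^{-\delta}m_{\bar k}^\delta Z_{\bar k}\le Cd^{-4}N^{-\delta}Z_k^{1+\delta}.
\]
Let $k_j:=\frac34-2^{-j-2}$ and $X_j:=Z_{k_j}/N$ for $j\ge0$. Recalling \eqref{start}, we find
\[
X_{j+1}\le c_116^jX_j^{1+\delta}\qquad\text{and}\qquad X_0\le\frac{c_2}N.
\]
Suppose that $N\ge c_3:=c_2c_1^{1/\delta}16^{1/\delta^2}$. Then induction shows that $X_j\le16^{-j/\delta}X_0$ for all $j$. Hence $Z_{3/4}=0$, and so $z_{3/4}\equiv0$ because $v>0$. By \eqref{small}, this means that
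\[
w\le\Big(\frac34+2\chi K\eta\Big)N<N\qquad\text{in }\bom\times[0,T],
\]
which contradicts the definition of $N$. The lemma follows with $N_*:=\max\{2K,c_3\}$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}
For $D=0$ condition \eqref{small} always holds, and it remains to collect enough compactness for an approximation.

\begin{Lemma}\label{leglobal}
Let $D=0$ and let the data be regular. Then the solution from Lemma \ref{lelocal} is global and satisfies \eqref{th1r} and
\begin{equation}\label{flux}
\int_0^\infty\!\!\iom|uv\na u-\chi u^2v\na v|+\int_0^\infty\!\!\iom uv\le C.
\end{equation}
Moreover, for each $T>0$ there is $C(T)>0$, depending otherwise only on $K$, $\chi$ and $\Om$, such that
\begin{equation}\label{comp}
\int_0^T\Big\{\|\na u\|_{L^2(\Om)}^2+\|\na v\|_{L^2(\Om)}^2+\|u_t\|_{(W^{1,2}(\Om))^*}^2\Big\}\,dt\le C(T).
\end{equation}
\end{Lemma}
\begin{proof}
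Lemmas \ref{lemain} and \ref{lelocal} show that $T_{\max}=\infty$. Lemmas \ref{lemain} and \ref{ledec} give \eqref{th1r}. Testing \eqref{equ} by $\ln w$, we obtain
\[
\frac d{dt}\iom u(\ln w-1)+\iom a|\na w|^2=\chi\iom u^2v+\ell\iom uv\ln w\le C\iom uv.
\]
Since $u(\ln w-1)$ is bounded, \eqref{basic} implies $\int_0^\infty\iom a|\na w|^2\le C$. As $aw^2=u^2v\le Cuv$, the Cauchy--Schwarz inequality gives \eqref{flux}.

On $[0,T]$ we have $a\ge v\ge K^{-1}e^{-EN_*T}$, so $\na w$ is bounded in $L^2(\Om\times(0,T))$. By \eqref{zeta} the same holds for $\na v$, and then for $\na u=\rho\na w+\chi u\na v$. The bound for $u_t$ follows from \eqref{equ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Mollifying a Lipschitz extension of $v_0$ with values in $[\frac1K,K]$, we obtain $v_{0\e}\in C^\infty(\bom)$ with $\frac1K\le v_{0\e}\le K$, $|\na v_{0\e}|\le C$, and $v_{0\e}\to v_0$ uniformly as $\e\searrow0$. Choose $\omega_\e\in C_0^\infty(\Om)$ with $0\le\omega_\e\le K$ and $\omega_\e\to u_0e^{-\chi v_0}$ in $L^2(\Om)$, and put
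\[
u_{0\e}:=e^{\chi v_{0\e}}(\omega_\e+\e).
\]
For small $\e$ these data are regular and satisfy \eqref{K} with a larger constant that depends only on $K$, $\chi$ and $\Om$. Let $(u_\e,v_\e)$ be the solutions from Lemma \ref{leglobal}.

By \eqref{comp} and the Aubin--Lions lemma, along a sequence $\e\searrow0$ we have $u_\e\to u$ in $L^2_{loc}(\bom\times[0,\infty))$. Consequently,
\[
v_\e(\cdot,t)=v_{0\e}\exp\Big(-\int_0^tu_\e\Big)\to v(\cdot,t):=v_0\exp\Big(-\int_0^tu\Big)
\]
in $L^2(\Om)$, locally uniformly in $t$. Moreover, $\na u_\e\rightharpoonup\na u$ and $\na v_\e\rightharpoonup\na v$ in $L^2_{loc}(\bom\times[0,\infty))$. Since $u_\e$ and $v_\e$ are uniformly bounded, the products $u_\e v_\e$ and $u_\e^2v_\e$ converge strongly in that space. We may therefore pass to the limit in the identity of Definition \ref{de}. The bounds \eqref{th1r} and \eqref{flux} carry over to $(u,v)$. For regular data we take instead the classical solution from Lemma \ref{leglobal}.

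By \eqref{flux}, for each $\varphi\in C^\infty(\bom)$ the derivative of $t\mapsto\iom u(\cdot,t)\varphi$ belongs to $L^1((0,\infty))$. This function thus has a limit as $t\to\infty$. Since $u$ is bounded, the weak-$*$ convergence follows by density.
\end{proof}

For $D>0$ we have to verify \eqref{small}. We do so by a continuity argument.

\begin{proof}[Proof of Theorem \ref{th2}]
Take $(u,v)$ and $T_{\max}$ from Lemma \ref{lelocal} and $N_*$ from Lemma \ref{lemain}. Let $\mu:=\frac1{2KE}$ and $M:=2EN_*$. Initially $2\mu\le w\le K$. Hence the supremum $T_1$ of all $T\in(0,T_{\max})$ such that
\begin{equation}\label{boot}
\mu\le w\le2N_*\qquad\text{and}\qquad t\,|D\Delta v|\le1\qquad\text{in }\bom\times[0,T]
\end{equation}
is positive. On $[0,T_1)$ we have $\mu\le u\le M$, and by comparison
\begin{equation}\label{vbd}
K^{-1}e^{-Mt}\le v\le Ke^{-\mu t}.
\end{equation}

\smallskip\noindent\textbf{Step 1: $D\Delta v$ is small.} Let $f:=(u-\mu)v$. By \eqref{vbd} and Lemma \ref{legrad},
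\[
\|f(\cdot,t)\|_{\li}\le Ce^{-\mu t}\qquad\text{and}\qquad\|f(\cdot,t)\|_{C^1(\bom)}\le c_1t^{-\frac12}e^{c_1t}\qquad\text{for }t\in(0,T_1).
\]
Fix $\theta\in(0,1)$ such that $(1-\theta)\mu-\theta c_1\ge\frac\mu2$. Interpolation gives
\[
\|f(\cdot,t)\|_{C^\theta(\bom)}\le Ct^{-\frac\theta2}e^{-\frac\mu2t}.
\]
The Neumann heat semigroup satisfies
\[
\|\Delta e^{s\Delta}\varphi\|_{\li}\le Cs^{-1+\frac\theta2}\|\varphi\|_{C^\theta(\bom)}\qquad\text{for all }s>0\text{ and }\varphi\in C^\theta(\bom).
\]
For $s\le1$ see \cite[Proposition 2.2.2 and Theorem 3.1.30]{Lun}; for $s>1$ the left side decays exponentially. We apply this to the representation
\[
v(\cdot,t)=e^{-\mu t}e^{Dt\Delta}v_0-\int_0^te^{-\mu(t-s)}e^{D(t-s)\Delta}f(\cdot,s)\,ds
\]
and obtain
\[
\|D\Delta v(\cdot,t)\|_{\li}\le CD^{\frac\theta2}e^{-\frac\mu2t}\Big\{t^{-1+\frac\theta2}+\int_0^t(t-s)^{-1+\frac\theta2}s^{-\frac\theta2}\,ds\Big\}.
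\]
The last integral is finite and independent of $t$. Thus, with $c_2$ independent of $D$ and $T_1$,
\begin{equation}\label{Dsmall}
\sup_{t<T_1}t\,\|D\Delta v(\cdot,t)\|_{\li}+\int_0^{T_1}\|D\Delta v(\cdot,t)\|_{\li}\,dt\le c_2D^{\frac\theta2}.
\end{equation}

\smallskip\noindent\textbf{Step 2: Improvement of \eqref{boot}.} Choose first $T_0>0$ and then $D_0>0$ such that
\[
\frac{K(K+\chi M)}\mu e^{-\mu T_0}\le\frac15,\qquad(1+\chi)c_2D_0^{\frac\theta2}\le\frac15,\qquad Ke^{MT_0}c_2D_0^{\frac\theta2}\le\eta,
\]
and let $D\le D_0$. Then \eqref{Dsmall} gives $t|D\Delta v|\le\frac15$ on $[0,T_1)$. By \eqref{eqw}, \eqref{Dsmall} and comparison, also
\[
w\ge2\mu e^{-\frac15}>\frac32\mu\qquad\text{on }[0,T_1).
\]
If $T\le T_0$ and $T<T_1$, then \eqref{vbd} and \eqref{Dsmall} show that \eqref{small} holds. So $w\le N_*$ on $[0,T]$ by Lemma \ref{lemain}. If $T_0<t<T_1$, another comparison in \eqref{eqw} yields
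\[
w(\cdot,t)\le N_*\exp\Big(\int_{T_0}^t\big\{K(K+\chi M)e^{-\mu s}+\chi\|D\Delta v(\cdot,s)\|_{\li}\big\}\,ds\Big)\le e^{\frac25}N_*<\frac32N_*.
\]
All inequalities in \eqref{boot} therefore hold on $[0,T_1)$ with a fixed margin, which forces $T_1=T_{\max}$. Hence $u$ is bounded, and $T_{\max}=\infty$ by Lemma \ref{lelocal}. The asserted estimates follow from $\mu\le u\le M$ and \eqref{vbd}.
\end{proof}

\end{document}
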